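# SYMMETRY BREAKING FOR KÄHLER–EINSTEIN MEASURES OVER LOCAL FIELDS

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

The canonical point processes introduced by Berman [B1, B2] are designed to sample Kähler–Einstein volume forms from algebraic data. Let $X$ be a Fano manifold and $s_1,\dots,s_N$ a basis of $H^0(X,-kK_X)$. Then $|\det(s_i(x_j))|^{-2/k}$ is a measure on $X(\mathbb C)^N$. Berman conjectured that if $X$ has a unique Kähler–Einstein metric, then this measure is finite for large $k$ and the empirical measure $\delta_N=\frac1N\sum\delta_{x_i}$ converges in probability to the normalized Kähler–Einstein volume form. The expected limit minimizes the Mabuchi functional, and its uniqueness comes from the theorem of Bando and Mabuchi [BM].

Berman proved convergence for canonically polarized manifolds [B1] and for log Fano curves [B3]. In [B3] he also deduced convergence from a bound on the partition functions together with a *zero-free hypothesis*: they should have no zeros in a fixed complex neighbourhood of $(-1,0]$. Fujita and Odaka [FO] related the finiteness of the measure to K-stability; see also [XZ]. The paper [B3] proposes to extend the whole approach to $p$-adic fields. One-dimensional $p$-adic log gases were studied by Sinclair [Si] and Webster [We].

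In this paper we show that, for Fano manifolds, convergence and uniqueness fail over every local field of characteristic zero other than $\mathbb C$. We make no claim about the complex case.

Let $F$ be $\mathbb R$ or a finite extension of $\mathbb Q_p$, with its normalized absolute value. The *canonical measure* on $X(F)^N$ is $|\det(s_i(x_j))|^{-1/k}$. A continuous metric on $-K_X$ over $X(F)$ determines a probability measure $dV$, an energy $E$ (see §2), and partition functions
$$Z_k(\beta)=\int_{X(F)^N}\|\det(s_i(x_j))\|^{\beta/k}\,dV^{N}.$$
The analogue of the Mabuchi functional is $\mathrm{Ent}(\mu|dV)-E(\mu)$. Up to a constant it does not depend on the metric. We call its minimizers the *Kähler–Einstein measures* of $X(F)$.

Our main theorems are the following.

**Theorem 1.1.** *Let $n\ge2$, with $n$ even if $F=\mathbb R$. There is a nonempty open set of forms $f\in F[z_0,\dots,z_n]$ of degree $2n$ for which $X=\{w^2=f\}$ is a K-stable Fano manifold with these properties.*

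*(a) The canonical measure is finite for all large $k$. Kähler–Einstein measures exist, and $\delta_N$ concentrates exponentially fast on the set of them.*

*(b) No Kähler–Einstein measure is invariant under the involution $\iota:w\mapsto-w$. Hence they are not unique, and no subsequence of $\delta_N$ converges in probability to a fixed measure.*

**Corollary 1.1.** *Given finitely many non-complex places of a number field, there is a K-stable del Pezzo surface over that field for which (a) and (b) hold at all these places.*

**Theorem 1.2.** *Let $X$ be one of the manifolds constructed in Theorem 1.1.*

*(a) For an open dense set of metrics, every disc about $\beta=-1$ contains a zero of $Z_k$ for all large $k$.*

*(b) If $F$ is $p$-adic, there is a metric for which every complex neighbourhood of $(-1,0]$ contains a zero of $Z_k$ for all large $k$.*

The proofs need the mean field limit below the stability threshold $\delta_F$ defined in §2. We establish it for any ample line bundle.

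**Theorem 1.3.** *Let $\beta>-\delta_F$, and put $\Phi_\beta=\mathrm{Ent}+\beta E$. Then $Z_k(\beta)<\infty$ for large $k$, and, with the determinant normalized as in §2, $\frac1N\log Z_k(\beta)\to-\inf\Phi_\beta$. The laws of $\delta_N$ satisfy a large deviation principle with speed $N$ and rate $\Phi_\beta-\inf\Phi_\beta$.*

For $\beta\ge0$ the functional $\Phi_\beta$ is strictly convex, so symmetry cannot break when $K_X$ is ample. In our Fano examples $X(F)$ consists of two far-apart copies of $\mathbb P^n(F)$. Moving all points to one copy costs entropy $\log2$ and gains an arbitrarily large energy.

## §2. Notations

Let $X$ be a smooth, projective, geometrically connected $n$-fold over $F$ with $M=X(F)\ne\emptyset$. Let $L$ be ample, with a continuous metric over $M$. Let $dV$ be a probability measure on $M$ with positive continuous density in charts. Put $R_k=H^0(X,kL)$ and $N=\dim R_k$. For a bounded function $u$ on $M$ and $0\neq s\in R_k$, put
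$$\|s\|_u=\sup_M|s|e^{-ku},\qquad \phi_s=\frac1k\log\frac{|s|}{\|s\|_0}\le 0 .$$

If $F$ is $p$-adic, let $O$ be its ring of integers, $\varpi$ a uniformizer and $q=|\varpi|^{-1}$. If $F=\mathbb R$, let $O=[-1,1]$, $\varpi=1/2$ and $q=2$. Write $D(c,r)$ for a closed polydisc over $\mathbb C_p$ or $\mathbb C$. Constants $C$ are independent of $k$ and $s$.

### Local estimates

The first lemma is a Cartan–Skoda estimate; compare [Br] for real balls.

**Lemma 2.1.** *There is $A\ge2$ with the following property. Let $R\ge A^2$ and $a>0$, and let $f$ be analytic with $|f|\le1$ on $D(0,R)$.*

*(a) If $|f(y)|\ge e^{-a}$ for some $y\in O^n$, and $0<ta\le c\log(R/A)$ with $c<1$, then $\int_{O^n}|f|^{-t}\le C_ce^{Cta}$.*

*(b) If $|f|\ge e^{-a}$ somewhere on $D(0,1)$, then $|f|\ge e^{-Ca}$ somewhere on $O^n$.*

**Proof.** First let $n=1$ and $R\geq16$, and allow any $y\in D(0,1)$. Let $\zeta_1,\dots,\zeta_m$ be the zeros of $f$ in $|z|\le4$. Divide $f$ by their Blaschke factors in $D(0,R)$; in the $p$-adic case these are $(z-\zeta_i)/R$. Each factor is at most $8/R$ at $y$, so $m\le a/\log(R/8)$.

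The quotient is bounded by $1$, is at least $e^{-a}$ at $y$, and has no zeros in $|z|\le4$. So it is at least $e^{-Ca}$ on $|z|\le2$, by Harnack's inequality or because its absolute value is constant. Hence $|f(x)|\ge e^{-Ca}\prod|x-\zeta_i|$ for $|x|\le 2$.

Now $\prod|x-\zeta_i|^{-t}\le\frac1m\sum|x-\zeta_i|^{-tm}$ and $tm\le c$. The integral of $|x-\zeta|^{-c}$ over $\{x\in F:|x|\le2\}$ is bounded uniformly in $\zeta$. This proves the one-dimensional estimate.

For general $n$, (a) follows by integrating over the $F$-lines through $y$. For (b), use the one-dimensional estimate to move the coordinates into $O$ one at a time. ∎

Fix an integer $\kappa$ with $q^\kappa\ge A^2$. Choose finitely many charts, given by algebraic local coordinates and frames of $L$. We require that they be defined on $D(0,q^{\kappa+2})$ and that their unit cubes $O^n$ cover $M$. In a chart, $|s|=|f_s|e^{kh}$ with $f_s$ analytic and $h$ continuous.

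**Lemma 2.2.** *Let $D$ be a polydisc in a chart, with rational centre and radius in $q^{\mathbb Z}$. Then $e^{-Ck}\|s\|_0\le\sup_D|f_s|\le e^{Ck}\|s\|_0$, with $C$ depending on $D$.*

**Proof.** By Lemma 2.1(b) it suffices to compare the polydisc norms with each other. For $F=\mathbb R$ this follows from the $L^1$-compactness of normalized quasi-plurisubharmonic functions on the connected manifold $X(\mathbb C)$.

In the $p$-adic case, choose a normal finitely generated graded $O$-model $\mathcal R$ of $\bigoplus R_k$, and put $\mathfrak m=(\varpi,\mathcal R_+)$. For a large integer $C'$, the function $v(s)=-\log_q\sup_D|f_s|+C'k$ defines a divisorial valuation centred at $\mathfrak m$. The Izumi–Rees theorem [R, HS] says that a divisorial valuation centred at the maximal ideal of an excellent normal local domain is at most $C\operatorname{ord}_{\mathfrak m}$. If $s\in\mathcal R_k\setminus\varpi\mathcal R_k$, then $\operatorname{ord}_{\mathfrak m}s\le k$, so $0\le v(s)\le Ck$. Thus every polydisc norm is within $e^{Ck}$ of the lattice norm. ∎

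A *cube of level $j$* is a set $B=c+\varpi^jO^n\subset O^n$ in a chart. The $q^{nj}$ cubes of the standard subdivision of each chart are called *cells*. Put
$$m_c(r)=\frac1k\log\frac{\sup_{D(c,r)}|f_s|}{\|s\|_0},\qquad \phi_s(B)=m_c(q^{-j})+\sup_Bh,\qquad d_B(s)=m_c(q^{\kappa-j})-m_c(q^{-j}).$$
Thus $\phi_s\le\phi_s(B)$ on $B$.

The function $m_c$ is increasing and convex in $\log r$. By Lemma 2.2 it is bounded on $[q,q^{\kappa+1}]$. Therefore
$$d_B(s)\le C,\qquad -C(1+j)\le\phi_s(B)\le C-\frac{j}{\kappa}\,d_B(s).\tag{2.1}$$
Lemma 2.1 gives $c_0>0$ such that
$$\frac1{dV(B)}\int_Be^{\lambda(\phi_s(B)-\phi_s)}dV\le Ce^{\lambda\operatorname{osc}_Bh}\qquad\text{if }\lambda\, d_B(s)\le c_0.\tag{2.2}$$
In particular there is $\alpha>0$ with
$$\int_Me^{-\alpha\phi_s}dV\le C,\tag{2.3}$$
which is the analogue of the positivity of Tian's $\alpha$-invariant [T]. It also follows that $\phi_s(B)-\phi_s$ has mean at most $C$ on $B$, and is at most $C$ on two thirds of $B$.

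### The energy

For a norm $\chi$ on $R_k$, define a norm on $\Lambda^NR_k$ by
$$\det\chi(\omega)=\inf\Big\{\prod\chi(s_i):s_1\wedge\dots\wedge s_N=\omega\Big\}.$$
We use two standard facts.

* For a complete flag $W_1\supset W_2\supset\cdots$ and $s_i\in W_i\setminus W_{i+1}$, the number $\det\chi(\wedge s_i)$ is $\prod\operatorname{dist}_\chi(s_i,W_{i+1})$.
* Any two norms have a common basis for which $\det\chi(\wedge s_i)=\prod\chi(s_i)$.

Both are exact for ultrametric norms. Over $\mathbb R$ they hold up to a factor $N^{N/2}$, by John's theorem. After applying $\frac1{kN}\log$, this error is $o(1)$ uniformly in the norms.

Following Berman and Boucksom [BB], put
$$\mathcal L_k(u)=-\frac1{kN}\log\frac{\det\|\cdot\|_u}{\det\|\cdot\|_0}.$$

**Lemma 2.3.** *For bounded $u$, the limit $\mathcal L(u)=\lim\mathcal L_k(u)$ exists. It is concave and increasing, and $\mathcal L(u+c)=\mathcal L(u)+c$. Moreover, uniformly in $u$,*
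$$\mathcal L_k(u)\le\mathcal L(u)+o(1)(1+\sup|u|).\tag{2.4}$$

**Proof.** We use the Chebyshev transform of Witt Nyström [WN]. Fix $x\in M$, and order Taylor monomials at $x$ by degree and then lexicographically. Let $\Gamma_k$ be the set of leading exponents of $R_k$. It has $N$ elements, and $\Gamma_k/k$ equidistributes in the Okounkov body $\Delta$ [LM]. For $\gamma\in\Gamma_k$ put
$$G_k^u(\gamma)=-\tfrac1k\log\inf\{\|s\|_u: f_s=z^\gamma+\text{higher terms}\}.$$
Then $\mathcal L_k(u)=\frac1N\sum_\gamma(G_k^u-G_k^0)(\gamma)+o(1)$ and $|G_k^u-G^0_k|\le\sup|u|$.

The function $kG_k^u$ is superadditive, and Cauchy's estimate bounds $G_k^u$ above. By [WN], such functions converge, locally uniformly in the interior of $\Delta$, to a finite concave function $G^u$, and $G^u_k(\gamma)\le G^u(\gamma/k)$. So $\mathcal L(u)$ exists and is the mean of $G^u-G^0$. Concavity follows from $\|ss'\|_{(u+u')/2}\le\|s\|_u\|s'\|_{u'}$ for $s,s'\in R_k$.

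On a compact $K\subset\Delta^\circ$, the concave function $G^u$ has Lipschitz constant at most $C_K(1+\sup|u|)$. Its Riemann sums over $K$ therefore have error $o(1)(1+\sup|u|)$. The complement of $K$ contributes at most a small multiple of $\sup|u|$. This proves (2.4). ∎

**Definition.** For a probability measure $\mu$ on $M$, put $E(\mu)=\sup_{u\in C(M)}\big(\mathcal L(u)-\int u\,d\mu\big)\geq 0$. The threshold $\delta_F$ is the supremum of all $\gamma\ge0$ such that
$$\sup_{u\in C(M)}\int_Me^{\gamma(\mathcal L(u)-u)}dV<\infty.\tag{2.5}$$

This is the analogue of the Moser–Trudinger threshold of [Z]. By Jensen's inequality, (2.5) gives $\mathrm{Ent}\ge\gamma E-C$. We shall see in §5 that $\delta_F>0$. We set $\Phi_\beta=+\infty$ where $\mathrm{Ent}=+\infty$.

Finally put
$$H(x)=-\frac1k\log\frac{|\det(s_i(x_j))|}{\det\|\cdot\|_0(\wedge s_i)},\qquad Z_k(\beta)=\int_{M^N} e^{-\beta H}dV^N.$$
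Multiplying the metric by $e^{-g}$ changes $E$ into $E+\int g\,d\mu-\mathcal L(g)$. When $L=-K_X$ it also changes $dV$ into a multiple of $e^{-g}dV$. So the canonical measure, which is proportional to $e^HdV^N$, and the minimizers of $\Phi_{-1}$ do not depend on the metric.

## §3. Approximation of potentials

In this section we approximate the functions $\phi_s$ from above by a controlled number of weights. This takes the place of Demailly's approximation by Bergman kernels [De].

For bounded $u$ define
$$Pu=\sup_{l,\ 0\ne\sigma\in R_l}\frac1l\log\frac{|\sigma|}{\|\sigma\|_u}.$$
Then $\inf u-C\le Pu\le u$. Also $\phi_s\le Pu$ whenever $\phi_s\le u$.

**Lemma 3.1.** *Given $\tau,C_1>0$, there are $c>0$ and $j_1$ with the following property. Let $B$ be a cell of level $j\ge j_1$. Suppose that $|u|\le C_1j$, $|a|\le C_1j$ and $\sup_BPu>a+\tau j$. Let $u'$ equal $\min(u,a)$ on $B$ and $u$ elsewhere. Then $\mathcal L(u')\le\mathcal L(u)-cj$.*

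**Proof.** Choose $\sigma\in R_l$ with $\sup_B|\sigma|\ge e^{l(a+\tau j)}\|\sigma\|_u$. Fix a small rational $\theta>0$. For sufficiently divisible $m$ put $b=(1-\theta)m/l$, and consider the subspace $\sigma^bR_{\theta m}\subset R_m$. For $g\in R_{\theta m}$,
$$\|\sigma^bg\|_u\le\|\sigma\|_u^b\,e^{\theta mC_1j}\|g\|_0.$$
By (2.1) and (2.2), there is a point of $B$ at which both $|\sigma|\ge e^{-Cl}\sup_B|\sigma|$ and $|g|\ge e^{-C\theta mj}\|g\|_0$. Evaluating there gives
$$\frac1m\log\frac{\|\sigma^bg\|_{u'}}{\|\sigma^bg\|_u}\ge(1-\theta)\tau j-\theta(2C_1+C)j-C\ge\frac{\tau j}2,$$
if $\theta$ is small and $j$ is large. The subspace has relative dimension tending to $\theta^n$, and $\|\cdot\|_{u'}\ge\|\cdot\|_u$ on all of $R_m$. A flag through the subspace gives the claim with $c=\theta^n\tau/2$. ∎

**Proposition 3.1.** *Given $\lambda\ge1$ and $\eta\in(0,1]$, there are $\epsilon>0$, $j_0$, $A_1$ and sets $\mathcal U_J\subset C(M)$, $J\ge j_0$, with the following properties.*

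*(a) $\#\mathcal U_J\le e^{A_1J}$, and $|u|\le CJ$ for $u\in\mathcal U_J$.*

*(b) If $s\in R_k$ satisfies $d_B(s)\le\epsilon$ for all cells of level $J$, then some $u\in\mathcal U_J$ satisfies*
$$\phi_s\le u,\qquad\int_Me^{\lambda(u-\phi_s)}dV\le e^{\lambda\eta}.$$

**Proof.** By Jensen's inequality we may assume that $\lambda\eta$ is large. Put $\epsilon=c_0/2\lambda$ and $\tau=\alpha\epsilon/(4\lambda\kappa)$. We choose $j_0$ large below. Write $\phi=\phi_s$.

*Construction.* For each cell $B$ of level $j_0$, round $\phi(B)$ up to a multiple $a_B$ of $\eta/8$. Start with $v(x)=\min_{B\ni x}a_B$. Then run through the cells $B$ of levels $j=j_0+1,\dots,J$ in order. Whenever
$$\sup_BPv>\lceil\phi(B)\rceil+\tau j,$$
replace $v$ on $B$ by $\min(v,\lceil\phi(B)\rceil)$.

Throughout, $v\ge\phi$, and $|v|\le C_1j$ at stage $j$ by (2.1). Since $v$ only decreases, the final $v$ satisfies
$$\sup_BPv\le\begin{cases}\phi(B)+\eta/8&\text{at level }j_0,\\ \phi(B)+1+\tau j&\text{at level }j\in(j_0,J].\end{cases}\tag{3.1}$$

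*Counting.* By Lemma 3.1, a replacement at level $j$ lowers $\mathcal L(v)$ by at least $cj$. So the levels of all replacements sum to at most $2C_1J/c$. A replacement at level $j$ is specified by one of at most $e^{Cj}$ choices, and there are finitely many initial functions. Hence at most $e^{A_1J}$ functions $v$ occur, over all $k$ and $s$.

*The integral.* Let $u'(x)$ be the minimum of $\sup_BPv$ over the cells $B\ni x$ of level $J$. Then $u'\ge\phi$. In each chart take the maximal cells of levels in $[j_0,J]$ with $d_B(s)\le\epsilon$. They cover the chart, and $u'\le\sup_BPv$ on each of them.

If such a cell has level $j>j_0$, its parent has $d>\epsilon$. By (2.1) and (2.3), the maximal cells of level $j$ then have total measure at most $Ce^{-\alpha\epsilon j/\kappa}$. Take $j_0$ so large that $\operatorname{osc}_Bh\le\eta/8$ at that level. Then (2.2) and (3.1) give
$$\int e^{2\lambda(u'-\phi)}dV\le Ce^{\lambda\eta/2}+C\sum_{j>j_0}e^{2\lambda(C+\tau j)-\alpha\epsilon j/\kappa}.$$
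The sum is at most $1$ for large $j_0$.

The function $u'$ is locally constant off a closed null set. So we may choose a continuous $u\ge u'$, depending only on $v$, with $|u|\le CJ$ and $\int e^{2\lambda(u-u')}dV\le2$. The Cauchy–Schwarz inequality now gives (b), because $\lambda\eta$ is large. ∎

## §4. Proof of Theorem 1.3

Write $\mathbb P=dV^N$. For almost every $x=(x_1,\dots,x_N)$, the spaces
$$W_i=\{s\in R_k:s(x_1)=\dots=s(x_{i-1})=0\}$$
form a complete flag. Let $s_x$ span $W_N$. For bounded $u$ put
$$\phi_i^u=\sup_{0\ne s\in W_i}\frac1k\log\frac{|s|}{\|s\|_u}\le u .$$
If $s_i\in W_i\setminus W_{i+1}$, then $\operatorname{dist}_u(s_i,W_{i+1})=|s_i(x_i)|e^{-k\phi_i^u(x_i)}$. The matrix $(s_i(x_j))$ is triangular, so
$$H(x)=N\mathcal L_k(u)-\sum_i\phi_i^u(x_i)+o(N)\ \ge\ N\mathcal L_k(u)-\sum_iu(x_i)-o(N).\tag{4.1}$$
The errors are uniform in $u$ and $x$.

**Lemma 4.1.** *Let $u,g$ be bounded Borel functions. Let $\Omega$ be the set where $\phi_{s_x}\le u$ and $\int e^{\lambda(g-\phi_{s_x})}dV\le b$. Then*
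$$\int_\Omega\exp\lambda\Big(H+\sum g(x_i)-N\mathcal L_k(u)\Big)\,d\mathbb P\le b^Ne^{\lambda\,o(N)}.$$

**Proof.** On $\Omega$ we have $\phi_i^u\ge\phi_{s_x}$ for all $i$, since $s_x\in W_i$. So $1_\Omega\le\prod I_i$, where $I_i$ is the indicator of the event $\int e^{\lambda(g-\phi_i^u)}dV\le b$. Both $I_i$ and $\phi_i^u$ depend only on $x_1,\dots,x_{i-1}$. By (4.1), it suffices to integrate $\prod I_i\,e^{\lambda(g-\phi_i^u)(x_i)}$ in the order $x_N,\dots,x_1$. Each step contributes at most $b$. ∎

Fix $\lambda,\eta$ and the data of Proposition 3.1. Let $J(x)$ be the least $J\ge j_0$ such that $d_B(s_x)\le\epsilon$ for all cells of level $J$, or $\infty$ if there is none.

**Lemma 4.2.** *There are $c>0$, $J_0$ and $k_0$ such that $\mathbb P(J(x)>J)\le e^{-cNJ}$ for $J\ge J_0$ and $k\ge k_0$.*

**Proof.** Fix a cell $B$ of large level $J$, and put $u=-\frac{\epsilon J}{2\kappa}1_B$. If $d_B(s_x)>\epsilon$, then $\phi_{s_x}\le u$ by (2.1).

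Lemma 3.1, applied to the weight $0$, gives $\mathcal L(u)\le-c_1J$. By (2.4), $\mathcal L_k(u)\le-c_1J/2$ for $k\ge k_0$, uniformly in $B$ and $J$.

Apply Lemma 4.1 with $g=0$ and exponent $\alpha$, using (2.3) and $H\ge-o(N)$. We obtain
$$\mathbb P(d_B(s_x)>\epsilon)\le C^Ne^{-\alpha c_1NJ/2}.$$
Now sum over the $Cq^{nJ}$ cells. ∎

For $u\in\mathcal U_J$, let $\Omega_{J,u}$ be the set where $J(x)=J$ and $u$ satisfies Proposition 3.1(b) for $s_x$. These sets cover $M^N$ up to a null set. Put $\Theta_u=H+\sum u(x_i)-N\mathcal L_k(u)$. Lemma 4.1 with $g=u$ gives
$$\int_{\Omega_{J,u}}e^{\lambda\Theta_u}d\mathbb P\le e^{\lambda(\eta+o(1))N}.\tag{4.2}$$

**Step 1: $Z_k(-\gamma)\le C^N$ for $0<\gamma<\delta_F$ and large $k$.** Choose $\gamma'\in(\gamma,\delta_F)$, then $\lambda$ with $\theta=1-\gamma/\gamma'-\gamma/\lambda>0$, and take $\eta=1$. For $u\in\mathcal U_J$, (2.4) and (2.5) give
$$\int e^{\gamma'(N\mathcal L_k(u)-\sum u(x_i))}d\mathbb P\le C^Ne^{o(1)NJ}.$$
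Hölder's inequality and (4.2) then yield
$$\int_{\Omega_{J,u}}e^{\gamma H}d\mathbb P\le C^Ne^{o(1)NJ}\,\mathbb P(J(x)\ge J)^\theta .$$
Sum over the at most $e^{A_1J}$ weights and over $J$. By Lemma 4.2 the sum is at most $C^N$ for large $k$.

**Step 2: approximation of $H$.** For a finite set $\mathcal U\subset C(M)$ containing $0$, put
$$E_{\mathcal U}(\mu)=\max_{u\in\mathcal U}\Big(\mathcal L(u)-\int u\,d\mu\Big).$$
This is continuous, and $0\le E_{\mathcal U}\le E$. By (4.1),
$$H/N\ge E_{\mathcal U}(\delta_N)-o(1).\tag{4.3}$$
Conversely, given $\eta$ and $K$, there is $\mathcal U$ such that for large $k$
$$\mathbb P\big(H/N>E_{\mathcal U}(\delta_N)+3\eta\big)\le e^{-KN}.\tag{4.4}$$
To see this, take $\lambda\eta>K+1$, then $J_1\ge J_0$ with $cJ_1>K+1$, and put $\mathcal U=\{0\}\cup\bigcup_{J\le J_1}\mathcal U_J$. Lemma 4.2 disposes of the event $J(x)>J_1$. Chebyshev's inequality and (4.2) dispose of the event $\Theta_u>2\eta N$ on each remaining $\Omega_{J,u}$.

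**Step 3: $\Phi_\beta$ is lower semicontinuous.** Suppose $\mathrm{Ent}(\mu)\le K/4$. By the entropy inequality, the event in (4.4) has $\mu^N$-probability below $1/2$ for large $k$. Compare (4.4) with (4.3) for an arbitrary finite set of weights, and use the law of large numbers. This gives $E(\mu)\le E_{\mathcal U}(\mu)+3\eta$. Hence $E$ is continuous on each sublevel set of $\mathrm{Ent}$.

For $\beta>-\delta_F$ we have $\Phi_\beta\ge c\,\mathrm{Ent}-C$. So the sublevel sets of $\Phi_\beta$ are compact.

**Step 4: the Laplace principle.** We claim that for continuous $\Psi$ on the space of probability measures,
$$\lim\frac1N\log\int e^{-\beta H-N\Psi(\delta_N)}d\mathbb P=-\inf(\Phi_\beta+\Psi).\tag{4.5}$$
If $H/N$ is replaced by $E_{\mathcal U}(\delta_N)$, the theorems of Sanov and Varadhan give the limit $-\inf(\mathrm{Ent}+\beta E_{\mathcal U}+\Psi)$. As $\mathcal U$ increases, this tends to the right side of (4.5). For $\beta\ge0$ the reason is compactness, and for $\beta<0$ one exchanges two suprema.

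Inequality (4.3) thus gives the upper bound in (4.5) when $\beta\ge0$, and the lower bound when $\beta<0$. The opposite bounds follow from (4.4), once the exceptional event is discarded. For $\beta\ge0$, that event contributes at most $e^{(\sup|\Psi|-K)N}$ to the comparison integral. For $\beta=-\gamma<0$, Step 1 and Hölder's inequality bound its contribution by $C^Ne^{-KN(1-\gamma/\gamma')}$, where $\gamma<\gamma'<\delta_F$. Let $K\to\infty$ and $\eta\to0$.

On a compact metric space, (4.5) and Step 3 imply the large deviation principle [DZ, §4.4]. This proves Theorem 1.3. ∎

## §5. Vanishing orders

In this section we bound $\delta_F$ using only rational points. For $x\in M$ put
$$S(x)=\lim_{k\to\infty}\frac1{kN}\sum_{j\ge1}\dim\{s\in R_k:\operatorname{ord}_xs\ge j\}.$$
This is the mean of $|\gamma|$ over the body $\Delta$ of Lemma 2.3. It is bounded on $M$ by (2.1).

**Proposition 5.1.** *If $\gamma>0$ and $\gamma S(x)<1$ for all $x\in M$, then $\delta_F>\gamma$. In particular $\delta_F>0$.*

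**Proof.** We use the basis type divisors of [FO]. Given $u\in C(M)$, choose a common basis $s_1,\dots,s_N$ for $\|\cdot\|_0$ and $\|\cdot\|_u$ as in §2. Put $\psi=\frac1N\sum\phi_{s_i}$. Then
$$\psi\le u-\mathcal L_k(u)+o(1).$$
By compactness of $M$, it suffices to prove the following local statement. Each $x\in M$ has a neighbourhood $B$ and an exponent $\gamma'>\gamma$ such that $\int_Be^{-\gamma'\psi}dV$ is bounded, for all large $k$ and all such bases.

Take a chart centred at $x$, and put $B=\varpi^jO^n$ and $R=q^j$. Let $\chi(s)=\sup_{D(0,1/R)}|f_s|$. Define $G^\chi_k$ as in Lemma 2.3, using $\chi$ in place of $\|\cdot\|_u$. Cauchy's estimate gives $G_k^\chi(\nu)\le\frac{|\nu|}k\log R$ for $\nu\in\Gamma_k$.

On a compact subset of $\Delta^\circ$, the functions $G_k^0$ are bounded below for large $k$. Everywhere, $G_k^\chi-G_k^0\le C(1+\log R)$ by (2.1). Taking the compact subset large, we get for every $\rho>0$ and all large $k$
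$$\frac1N\sum\phi_{s_i}(B)\ge\frac1{kN}\log\frac{\det\chi}{\det\|\cdot\|_0}-C\ge-(S(x)+\rho)\log R-C_\rho .$$
By (2.2), some $y\in B$ has $\psi(y)\ge-(S(x)+\rho)\log R-C_\rho'$.

Choose $\rho$ and $\gamma'>\gamma$ with $\gamma'(S(x)+\rho)<1$, and then fix $R$ large. Apply Lemma 2.1(a), with $t=\gamma'/kN$, to the function $\prod f_{s_i}$. Here the function is normalized to be at most $1$ on $D(0,1)$, and the variables are rescaled by $R$. The lemma gives the required bound. ∎

On $(\mathbb P^n,\mathcal O(1))$ we have $S=n/(n+1)$, so $\delta_F>1$ there.

## §6. Examples: proof of the main theorems

Let $\pi:X\to\mathbb P^n$ be the double cover $w^2=f$, where $f$ has degree $2n$ and $\{f=0\}$ is smooth. Then $L=-K_X=\pi^*\mathcal O(1)$ and $L^n=2$. Also $R_k=S_k\oplus wS_{k-n}$, where $S_k$ denotes the forms of degree $k$. These manifolds are K-stable [AGP, Dv].

Call $f$ *general* if moreover it is not of the form $P^2+g$, over $\bar F$, with $\deg P=n$ and $g$ vanishing to order at least $2n$ at some point. Forms of that type depend on at most $n+\binom{2n}n+\binom{3n-1}{n-1}$ parameters. This is less than $\binom{3n}n=3\binom{3n-1}{n-1}$. So the general forms contain a dense Zariski open set.

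**Lemma 6.1.** *If $f$ is general and $w(x)\ne0$, then $S(x)<1$.*

**Proof.** We work over $\bar F$. Let $T$ be the supremum of $\operatorname{ord}_x(s)/k$ over all $k$ and $0\ne s\in R_k$. We first show that $T<2$.

Let $P$ be the Taylor polynomial of $w$ at $x$ to order $n$, viewed as a form of degree $n$. Put $y=w-P$ and $g=f-P^2=y(w+P)$. Since $f$ is general, $m=\operatorname{ord}_xy=\operatorname{mult}_{\pi(x)}g$ satisfies $n<m<2n$.

Suppose $n\ge3$. Then $\operatorname{Pic}X=\mathbb ZL$, and sections of degree less than $n$ do not involve $w$. So $\{y=0\}$ is a prime divisor. Let $s\in R_k$ be prime to $y$. Intersecting the divisors of $s$ and $y$ with $n-2$ general hyperplanes through $\pi(x)$ gives $m\operatorname{ord}_xs\le2nk$. Hence $T\le\max(m/n,2n/m)<2$.

Suppose $n=2$, so that $m=3$. Let $e$ be the exceptional curve of the blow-up of $x$. The class $L-e$ is nef and big, and $(L-2e)\cdot(L-e)=0$. If $T\ge2$, then $L-2e$ is pseudoeffective. By Zariski decomposition and the Hodge index theorem, it is numerically a nonnegative combination of curves orthogonal to $L-e$.

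Such a curve is the strict transform of a component through $x$ of a split preimage of a line through $\pi(x)$. On that line $g$ vanishes identically. Since $g$ has multiplicity $3$, there are at most three such curves. They are disjoint $(-2)$-curves, and each meets $L-2e$ in $-1$. So each has coefficient $1/2$. Intersecting with $L$ gives $2\le3/2$, a contradiction.

Now take a general flag of linear spaces through $\pi(x)$. Their preimages, down to the curve, are smooth and irreducible. The associated lexicographic valuation $\nu$ at $x$ satisfies
$$\nu_1+\dots+\nu_{n-1}+\nu_n/2\le k\qquad\text{on }R_k.$$
For $k=1$ this simplex has volume $L^n/n!$, so it is the Okounkov body. The mean of $|\nu|$ over it is $1$.

Choose a basis of $R_k$ adapted to both $\nu$ and $\operatorname{ord}_x$. Since $\operatorname{ord}_xs\le\min(|\nu(s)|,Tk)$, the number $S(x)$ is at most the mean of $\min(|\nu|,T)$. This is less than $1$, because $|\nu|=2>T$ at a vertex. ∎

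We now fix a form $Q$ of degree $n$ with no zero in $\mathbb P^n(F)$. For $F=\mathbb R$ and $n$ even, take $Q=(\sum z_i^2)^{n/2}$. For $p$-adic $F$, take
$$Q=\mathrm{Nm}(z_1,\dots,z_n)+\varpi z_0^n,$$
where $\mathrm{Nm}$ is the norm form of the unramified extension of degree $n$, written in an integral basis. No such $Q$ exists over $\mathbb C$.

**Proof of Theorem 1.1.** Let $f$ be general, and suppose that $\varepsilon=\sup_{\mathbb P^n(F)}|f/Q^2-1|$ is small. Then $M=M_+\sqcup M_-$, where $w=\pm Q\sqrt{f/Q^2}$ on $M_\pm$. Each sheet maps isomorphically onto $\mathbb P^n(F)$, and $\iota$ exchanges the two.

Since $w\ne0$ on $M$, Lemma 6.1 and Proposition 5.1 give $\delta_F>1$. Part (a) follows from Theorem 1.3.

Give $\mathcal O(1)$ the metric $|s|/|Q|^{1/n}$, and pull it back to $L$. In affine coordinates, $dV$ is proportional to $dz/(|w||Q|^{1/n})$. Let $\nu$ be the probability measure on $\mathbb P^n(F)$ proportional to $dz/|Q|^{1+1/n}$. In the rest of the proof, $C$ is independent of $f$. In particular $\pi_*dV\le C\nu$.

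*Invariant measures.* We average weights over the symmetry group, as is done for $\alpha$-invariants in [BS, So]. Let $\mu$ be $\iota$-invariant. Since $\mathcal L$ is concave and $\iota$-invariant, the supremum defining $E(\mu)$ may be taken over weights $u=v\circ\pi$.

For such $u$, the norm $\|s'+ws''\|_u$ is comparable to $\max(\|s'\|_v,\|s''\|_v)$, with constants independent of $k$. Hence
$$\mathcal L(v\circ\pi)=\mathcal L_{\mathbb P^n}(v),\qquad E(\mu)=E_{\mathbb P^n}(\pi_*\mu).\tag{6.1}$$
Because $\delta_F>1$ for $(\mathbb P^n,\mathcal O(1))$, we obtain
$$\Phi_{-1}(\mu)\ge\mathrm{Ent}(\pi_*\mu|\nu)-E_{\mathbb P^n}(\pi_*\mu)-C\ge-C.\tag{6.2}$$

*One sheet.* Put $\mu_+=2\,dV|_{M_+}$, which has entropy $\log2$. The section $a=w-Q\in R_n$ satisfies $|a|\le C\varepsilon$ on $M_+$ and $C^{-1}\le|a|\le C$ on $M_-$. Let $u=0$ on $M_+$ and $u=\frac1{2n}\log\frac1\varepsilon$ on $M_-$. For $k=2nj$ and $b\in S_{nj}$,
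$$\|a^jb\|_u\le(C\varepsilon)^j\|b\|_0\le(C'\varepsilon)^j\|a^jb\|_0 .$$
The subspace $a^jS_{nj}\subset R_k$ has relative dimension tending to $2^{-n-1}$. Also $\|\cdot\|_u\le\|\cdot\|_0$ on $R_k$. Therefore
$$E(\mu_+)\ge\mathcal L(u)\ge\frac{1}{2^{n+2}n}\log\frac1\varepsilon-C .$$

For small $\varepsilon$, the number $\Phi_{-1}(\mu_+)=\log2-E(\mu_+)$ lies below the bound (6.2). So no minimizer is invariant. If $\mu$ is a minimizer, then $\iota_*\mu$ is a different one.

The law of $\delta_N$ is $\iota$-invariant. A limit in probability would therefore be an invariant minimizer, which is impossible. This proves (b). ∎

Corollary 1.1 follows by taking $n=2$ and applying weak approximation to the coefficients of $f$.

**Proof of Theorem 1.2.** For a given metric put $\mathcal F(\beta)=-\inf\Phi_\beta$. This is a finite convex function on $(-\delta_F,\infty)$.

Suppose that $Z_k$ has no zeros in a small disc with real centre, for infinitely many $k$. The harmonic functions $\frac1N\log|Z_k|$ are bounded above there, since $|Z_k(\beta)|\le Z_k(\operatorname{Re}\beta)$. They converge at real points by Theorem 1.3. By Harnack's theorem, $\mathcal F$ is real-analytic on the real diameter of the disc. It thus suffices to show that $\mathcal F$ fails to be analytic at the relevant points.

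(a) Fix a Kähler–Einstein measure $\mu$, and multiply the metric above by $e^{-g}$. Since $\mu\ne\iota_*\mu$, the condition $\int g\,d\mu\ne\int g\,d\iota_*\mu$ is open and dense in $g$. Under this condition, $\mu$ and $\iota_*\mu$ have different energies for the new metric. Both still minimize $\Phi_{-1}$. So $\mathcal F$ has two distinct supporting lines at $\beta=-1$, and is not differentiable there.

(b) Let $F$ be $p$-adic. For small $\varepsilon$ we have $|w|=|Q|$ on $M$, so $\pi_*dV=\nu$. The function
$$|Q(z)|^{1/n}=\max(q^{-1/n}|z_0|,|z_1|,\dots,|z_n|)$$
is an ultrametric norm. Its isometry group $K$ is compact and preserves $\nu$ and $\mathcal L_{\mathbb P^n}$.

Every nonzero vector belongs to an orthogonal basis. So $K$ has exactly two orbits on $\mathbb P^n(F)$, distinguished by the norm of a representative modulo $q^{\mathbb Z}$. Both are open; call one of them $B$.

Put $\ell(t)=\mathcal L_{\mathbb P^n}(t1_B)$. Let $\nu_t$ be the probability measure proportional to $e^{-t1_B}\nu$. The function $\ell$ is concave. By (2.1) and (2.2), the supremum norms over $B$ and over its complement agree up to $e^{Ck}$. So $\ell$ has slope $1$ near $-\infty$ and slope $0$ near $+\infty$.

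Since $0<\nu_t(B)<1$, the function $\ell(t)-\int_0^t\nu_r(B)\,dr$ attains a maximum at some $t_0$. There $\nu_{t_0}(B)$ is a supergradient of $\ell$.

Multiply the metric by $e^{-g}$ with $g=t_01_B\circ\pi$. The new reference measure $dV_g$ is $\iota$-invariant and projects to $\nu_{t_0}$. Using (6.1) and averaging weights over $K$, its energy for the new metric is
$$\sup_t\big(\ell(t)-\ell(t_0)-(t-t_0)\,\nu_{t_0}(B)\big)=0 .$$
Thus $\Phi_\beta(dV_g)=0$ for every $\beta$. Since entropy and energy are nonnegative, $\mathcal F(\beta)=0$ for $\beta\ge0$.

On the other hand, $dV_g$ is invariant, so by Theorem 1.1 it does not minimize $\Phi_{-1}$. Hence $\mathcal F(-1)>0$. As $\mathcal F$ is continuous at $-1$, it cannot be analytic at every point of $(-1,0]$. ∎

## References

[AGP] C. Arezzo, A. Ghigi, G. P. Pirola, *Symmetries, quotients and Kähler–Einstein metrics*, J. Reine Angew. Math. 591 (2006).

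[B1] R. J. Berman, *Large deviations for Gibbs measures with singular Hamiltonians and emergence of Kähler–Einstein metrics*, Comm. Math. Phys. 354 (2017).

[B2] R. J. Berman, *An invitation to Kähler–Einstein metrics and random point processes*, arXiv:2003.11358.

[B3] R. J. Berman, *Kähler–Einstein metrics and Archimedean zeta functions*, arXiv:2112.04791.

[BB] R. J. Berman, S. Boucksom, *Growth of balls of holomorphic sections and energy at equilibrium*, Invent. Math. 181 (2010).

[BM] S. Bando, T. Mabuchi, *Uniqueness of Einstein Kähler metrics modulo connected group actions*, Adv. Stud. Pure Math. 10 (1987).

[Br] A. Brudnyi, *Local inequalities for plurisubharmonic functions*, Ann. of Math. 149 (1999).

[BS] V. Batyrev, E. Selivanova, *Einstein–Kähler metrics on symmetric toric Fano manifolds*, J. Reine Angew. Math. 512 (1999).

[De] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

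[Dv] R. Dervan, *On K-stability of finite covers*, Bull. London Math. Soc. 48 (2016).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[FO] K. Fujita, Y. Odaka, *On the K-stability of Fano varieties and anticanonical divisors*, Tohoku Math. J. 70 (2018).

[HS] R. Hübl, I. Swanson, *Discrete valuations centered on local domains*, J. Pure Appl. Algebra 161 (2001).

[LM] R. Lazarsfeld, M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[R] D. Rees, *Izumi's theorem*, in Commutative Algebra, MSRI Publ. 15 (1989).

[Si] C. D. Sinclair, *Non-Archimedean electrostatics*, arXiv:2002.07121.

[So] J. Song, *The α-invariants on toric Fano manifolds*, arXiv:math/0307288.

[T] G. Tian, *On Kähler–Einstein metrics on certain Kähler manifolds with $C_1(M)>0$*, Invent. Math. 89 (1987).

[We] J. Webster, *Log-Coulomb gases in the projective line of a p-field*, arXiv:2110.07854.

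[WN] D. Witt Nyström, *Transforming metrics on a line bundle to the Okounkov body*, Ann. Sci. Éc. Norm. Supér. 47 (2014).

[XZ] C. Xu, Z. Zhuang, *Open problems in K-stability of Fano varieties*, arXiv:2601.15576.

[Z] K. Zhang, *A quantization proof of the uniform Yau–Tian–Donaldson conjecture*, arXiv:2102.02438.
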